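\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{url}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sha}{\operatorname{Sha}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Rational distances for a positive proportion of rectangles]{Points at rational distances from the vertices of a positive proportion of rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a positive proportion of the rationals $a$ in any interval of $\R_+$, ordered by height, admit infinitely many points inside the $a\times1$ rectangle at rational distance from its four vertices. The proof combines descent and a sieve with the $2$-converse theorem of a recent preprint of OpenAI. Independently, we show that in three-space such points are dense for every rational $a>0$, as Bremner and Ulas conjectured for $a=1$.
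\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Bremner and Ulas~\cite[Theorems 2.1 and 2.5]{BU} proved that, for a dense set of $a\in\Q_+$, infinitely many rational points lie at rational distance from $(0,0)$, $(0,1)$, $(a,0)$ and $(a,1)$, and that the points can be taken inside this rectangle. The corresponding problem for three vertices is well understood through the work of Berry~\cite{Be} and of Corvaja, Turchet and Zannier~\cite{CTZ}. Four vertices lead to a surface of general type, and for the square no such point is known (Guy~\cite[D19]{Guy}). Every $a$ in the two constructions of~\cite{BU} makes $1+a^2$ a square, so these constructions reach only $O(H)$ of the $\asymp H^2$ rationals of height at most $H$. The problem also falls within the framework of Love~\cite{Love}, but in an exceptional case where the evident point on the associated elliptic curve is torsion. General results on rank jumps, such as those of Loughran and Salgado~\cite{LS}, give sets of parameters that are not thin, but they do not give positive density.

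In section~\ref{sec2} we obtain the best possible order of magnitude. Every interval of $\R_+$ contains $\gg H^2$ values $a$ of height at most $H$ for which the points in question are dense on an axis of symmetry of the rectangle. The two axes correspond to two elliptic curves, and our main work is to show that, for a positive proportion of $a$, one of them has a $2$-Selmer group of dimension exactly three. To pass from Selmer groups to rational points we use the $2$-converse theorem of~\cite{OA}. This is at present a preprint, and it is the only unpublished result on which we rely.

In section~\ref{sec3} we describe both Selmer groups by matrices of Legendre symbols, in the manner of Monsky's appendix to~\cite{HB}; for descents on related curves see~\cite{CG}. If $a=m/n$, the matrices involve the primes dividing $m$, $n$ and $m^2+n^2$. A known way to control such matrices is to make the relevant forms take essentially prime values, as in Zywina~\cite{Zy} and Achenjang and Woo~\cite{AW}, but that loses a power of $\log H$. We therefore allow a typical set of small prime factors. These are treated in section~\ref{sec4} by a random matrix argument, following ideas developed for quadratic twists by Heath-Brown~\cite{HB}, Swinnerton-Dyer~\cite{SD}, Kane~\cite{Ka} and Smith~\cite{Sm}. The large prime factors are treated in section~\ref{sec5} by a variant of Richert's weighted sieve~\cite{Ri}. The sieve cannot prescribe the parity of the number of prime factors of $m^2+n^2$. We avoid this obstacle by using one axis for each parity.

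Finally, in section~\ref{sec6} we allow the point to lie in $\Q^3$, and prove density in $\R^3$ for every $a\in\Q_+$. For $a=1$ this is Conjecture 4.3 of~\cite{BU}. This last section is independent of the others.

\section{Points in $\Q^2$ on the axes of a rectangle}\label{sec2}

For $a\in\Q_+$ let $\mathcal R_a$ have vertices $P_1=(0,0)$, $P_2=(0,1)$, $P_3=(a,0)$, $P_4=(a,1)$. Its \emph{axes} are the lines $y=1/2$ and $x=a/2$. Let $\mathcal D_a$ be the set of points of $\Q^2$ at rational distance from all four vertices. The height of a reduced fraction $m/n>0$ is $\max(m,n)$.

\begin{thm}\label{main}
Let $I\subset\R_+$ be a non-empty open interval. There is a constant $C_I>0$ such that, for all sufficiently large $H$, at least $C_IH^2$ rationals $a\in I$ of height at most $H$ have the following property: $\mathcal D_a$ contains a dense subset of one of the axes of $\mathcal R_a$. In particular, infinitely many points of $\mathcal D_a$ lie inside $\mathcal R_a$.
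\end{thm}

Put
\[
E_a:\;Y^2=X(X+a^2)(X-1),\qquad s(a)=\dim_{\F_2}\Sel_2(E_a/\Q)-2 .
\]
Theorem~\ref{main} follows from the next two results. The first is proved in sections~\ref{sec3}--\ref{sec5}, using only published results.

\begin{thm}\label{selmer}
Let $I\subset\R_+$ be a non-empty open interval. For all sufficiently large $H$ there are $\gg_I H^2$ rationals $a\in I$ of height at most $H$ such that $s(a)=1$ or $s(1/a)=1$.
\end{thm}

\begin{thm}[{OpenAI~\cite[Theorem 1.1]{OA}}]\label{converse}
Let $E/\Q$ be an elliptic curve with $E(\Q)[2]\ne0$ whose $2^\infty$-Selmer group has $\Z_2$-corank $0$ or $1$. Then the rank of $E(\Q)$ equals this corank, and the Tate--Shafarevich group $\Sha(E/\Q)$ is finite.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
The similarity $(x,y)\mapsto(ay,ax)$ takes $\mathcal R_{1/a}$ to $\mathcal R_a$, and takes the line $y=1/2$ to the line $x=a/2$. By Theorem~\ref{selmer}, it is enough to prove that $\mathcal D_a$ contains a dense subset of the line $y=1/2$ whenever $s(a)=1$.

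In that case $\operatorname{rank}E_a(\Q)+\dim\Sha(E_a/\Q)[2]=1$, so Theorem~\ref{converse} applies and $\Sha(E_a/\Q)$ is finite. The Cassels pairing then shows that $\dim\Sha(E_a/\Q)[2]$ is even. Hence $E_a(\Q)$ has rank one.

The points of $\mathcal D_a$ on $y=1/2$ come from the rational points of
\[
\Gamma_a:\quad x^2+\tfrac14=P^2,\qquad (a-x)^2+\tfrac14=R^2 .
\]
The smooth projective model of $\Gamma_a$ is a biquadratic cover of the $x$-line branched at $\pm i/2$ and $a\pm i/2$, and so has genus one. Given $(X,Y)\in E_a(\Q)$ with $Y\neq0$, put $A=Y/(X+a^2)$ and $w=2X-1-A^2$. From $A^2(X+a^2)=X(X-1)$ we get $w^2=(1+A^2)^2+4a^2A^2$. Thus $B=(w+2aA)/(1+A^2)$ has inverse $(w-2aA)/(1+A^2)$, and $(A+A^{-1})(B-B^{-1})=4a$. It follows that
\[
x=\frac14\Big(AB-\frac1{AB}\Big),\quad P=\frac14\Big(AB+\frac1{AB}\Big),\quad R=\frac14\Big(\frac BA+\frac AB\Big)
\]
is a rational point of $\Gamma_a$, with $a-x=\frac14(B/A-A/B)$. This point determines $A^2=(x+P)/(a-x+R)$, and hence determines $(X,Y)$ up to finitely many choices. So $\Gamma_a(\Q)$ is infinite.

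An infinite subgroup of the real points of an elliptic curve is dense in the identity component. As there are no real branch points, each component of $\Gamma_a(\R)$ maps onto the real projective $x$-line. The $x$-coordinates of the rational points are therefore dense in $\R$.
\end{proof}

On an axis the distances are equal in pairs. Distinct distances, which were sought numerically in~\cite[Remark 2.6]{BU}, also occur for a positive proportion of rectangles.

\begin{thm}\label{sides}
For all sufficiently large $H$ there are $\gg H^2$ rationals $b>0$ of height at most $H$ such that the rational points with four distinct rational distances to the vertices of $\mathcal R_b$ contain a dense subset of the line $y=0$.
\end{thm}

\begin{proof}
Since $a$ and $1/a$ have the same height, Theorem~\ref{selmer} gives $\gg H^2$ values $a$ of height at most $H/2$ with $s(a)=1$. Put $b=2a$. By the preceding proof, $x^2+1$ and $(b-x)^2+1$ are both squares for a dense set of $x\in\Q$. The distances from $(x,0)$ to the vertices are the square roots of these two numbers, together with $|x|$ and $|b-x|$. Two of them coincide for only finitely many $x$.
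\end{proof}

\begin{rem}
In the language of~\cite{Love}, a positive proportion of rational numbers are sums of two slopes of rational right triangles in infinitely many ways. Theorem~\ref{converse} enters this statement, and Theorems~\ref{main} and~\ref{sides}, only through the finiteness of $\Sha(E_a/\Q)[2^\infty]$ when $s(a)=1$.
\end{rem}

\section{Selmer groups of the curves attached to a rectangle}\label{sec3}

Let $p,q$ be distinct primes, not both $3\bmod 4$, named so that $q$ is odd. Define $[p,q]=[q,p]\in\F_2$ by $(-1)^{[p,q]}=\leg pq$. This is unambiguous by quadratic reciprocity.

Let $m,n,c$ be pairwise coprime positive integers, with every prime factor of $c$ congruent to $1\bmod4$. Consider the sets of primes
\[
V_1=\{p\mid m:\;p\not\equiv3\bmod4\},\qquad V_2=\{p\mid n\},\qquad V_3=\{p\mid c\}.
\]
Let $M(m,n,c)$ be the matrix indexed by $V_1\cup V_2\cup V_3$ whose $(p,q)$ entry is $0$ if $p,q$ lie in the same $V_i$, and $[p,q]$ otherwise. It is alternating, and we write $K(m,n,c)$ for its kernel. We identify a vector with the triple $(\mu,\nu,\kappa)$ of the products of the primes in its support that lie in $V_1$, $V_2$, $V_3$ respectively. Note that the prime factors of $m$ congruent to $3\bmod4$ play no part.

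\begin{prop}\label{descent}
Let $m,n$ be coprime positive integers with $8\mid mn$, and let $c=m^2+n^2$. Then
\[
s(m/n)=\dim K(m,n,c)-1 .
\]
Moreover $(1,1,\kappa)\in K(m,n,c)$, where $\kappa$ is the squarefree integer for which $c/\kappa$ is a square.
\end{prop}

\begin{proof}
We apply complete $2$-descent~\cite[Chapter X]{Sil} to the model $Y^2=X(X+m^2)(X-n^2)$. A point is sent to the triple of square classes $(X,X+m^2,X-n^2)$, a zero entry being replaced by the product of the other two. The Selmer group consists of the triples over $\Q$, with product a square, that lie in the local image $\mathcal I_v$ at each place $v$. The order of $\mathcal I_v$ is $2$, $4$ or $8$ according as $v$ is infinite, odd or $2$. The points $(0,0)$ and $(n^2,0)$ give $(-1,1,-1)$ and $(1,c,c)$.

We claim that, with $b$ running over the square classes of $\Q_v$,
\[
\mathcal I_v=\begin{cases}
\{(b,1,b)\}&\text{if $v=\infty$ or $v\mid n$},\\
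\{(1,b,b)\}&\text{if $v\mid c$},\\
\{(b,b,1)\}&\text{if $v\mid m$ and $v\equiv1\bmod4$},\\
\langle(-1,1,-1),(2,2,1),(5,5,1)\rangle&\text{if $v=2$ and $2\mid m$},
\end{cases}
\]
and that at all other primes $\mathcal I_v$ consists of the triples with even valuations. Each of these groups has the right order, so one inclusion suffices. The infinite place is clear, and the odd primes of good reduction are standard.

Let $v\mid mnc$ be odd. Exactly two roots $e,e'$ of the cubic are congruent modulo $v$; call the third $e''$. If $X\not\equiv e$, which includes the case of non-integral $X$, then $(X-e)/(X-e')\equiv1$, so the entry belonging to $e''$ is a square. If $X\equiv e$, that entry is congruent to $m^2$, $n^2$ or $-n^2$ according as $v$ divides $n$, $c$ or $m$. This proves the first three cases for odd $v$.

Suppose that $v\mid m$ and $v\equiv3\bmod4$. If $X\not\equiv0$, the third entry is a square, and $X$ is a unit or has the valuation of $X-n^2$. If $X\equiv0$ and $X\ne0$, the third entry is a non-square unit. Here $X$ cannot have odd valuation, for then $X(X+m^2)$ would be a square or would have odd valuation. In both cases all three valuations are even.

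Finally let $v=2$. If $8\mid n$, the values $X=8u$ with $u\in\Z_2^\times$ give points with image $(2u,1,2u)$, and these generate the stated group. If $8\mid m$, take $X=0$, $2n^2$ and $5n^2$. The claim is proved.

Modulo $(-1,1,-1)$, a Selmer element can now be written uniquely as $(\mu\nu,\mu\kappa,\nu\kappa)$, where $\mu,\nu,\kappa$ are positive, squarefree, and supported on $V_1,V_2,V_3$. The remaining conditions at odd primes are
\[
\leg{\nu\kappa}p=1\quad(p\in V_1),\qquad \leg{\mu\kappa}p=1\quad(p\in V_2),\qquad \leg{\mu\nu}p=1\quad(p\in V_3).
\]
The odd part of $\mu\kappa$ is $1\bmod4$. So the condition at $2$ is $\leg2{\nu\kappa}=1$ if $2\in V_1$, and $\leg2{\mu\kappa}=1$ if $2\in V_2$. These are exactly the equations defining $K(m,n,c)$. The last assertion comes from the element $(1,c,c)$.
\end{proof}

We shall adjoin primes one at a time, using the following rule. Let $M$ be alternating over $\F_2$ with kernel $K$, and border it by a new row and column $b$, with zero diagonal entry.
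\begin{itemize}
\item[(B)] If $b\notin K^\perp$, the new kernel is $\{(v,0):v\in K,\ b\cdot v=0\}$. If $b\in K^\perp$, the dimension of the kernel increases by one.
\end{itemize}
Indeed, $(v,t)$ is in the new kernel when $Mv=tb$ and $b\cdot v=0$. The image of $M$ is $K^\perp$, and $Mv=b$ implies $b\cdot v=0$.

A \emph{seed} is a triple $\sigma=(m_0,n_0,c_0)$ such that $m_0$, $n_0/8$, $c_0$ are pairwise coprime, odd, squarefree positive integers, and all primes of $c_0$ are $1\bmod4$. Put $W=m_0n_0c_0$. The seed is \emph{suitable} if
\[
\dim K(m_0,n_0,c_0)=2,\qquad \dim K(n_0,m_0,c_0)=1,
\]
and $\mu$ has an odd prime factor for each non-zero vector $(\mu,\nu,\kappa)$ in either kernel. For a suitable seed fix a basis $v_1,v_2$ of the first kernel, let $v_3$ generate the second, and write $v_i=(\mu_i,\nu_i,\kappa_i)$. Put $\chi(r)=\leg{\mu_1\nu_1}r$.

\begin{prop}\label{criterion}
Let $\sigma$ be suitable, and let $p,q\nmid W$ be distinct primes with
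\begin{equation}\label{pq}
p\equiv q\equiv3\bmod4,\quad \leg{\mu_3\kappa_3}p=-1,\quad \leg{\mu_1\kappa_1}q=1,\quad \leg{\mu_2\kappa_2}q=-1 .
\end{equation}
Put $m=m_0p$, $n=n_0q$ and $c=m^2+n^2$. Suppose that $c_0\mid c$, and that the primes $r_1,\dots,r_k$ dividing $c$ but not $c_0$ each divide $c$ exactly once.
\begin{itemize}
\item[(i)] If $k=1$, or if $k=3$ and some $\chi(r_j)=-1$, then $s(m/n)=1$.
\item[(ii)] If $k=2$, then $s(n/m)=1$.
\end{itemize}
\end{prop}

\begin{proof}
The prime $p$ is not an index of $M(m,n,c_0)$, and $q$ is not an index of $M(n,m,c_0)$. So (B) and (\ref{pq}) give
\[
K(m,n,c_0)=\langle v_1\rangle,\qquad K(n,m,c_0)=0 .
\]
Now adjoin $r_1,\dots,r_k$ in turn to either matrix. By Proposition~\ref{descent}, the final kernel contains a vector with non-zero $r_k$-coordinate. By (B), the last step therefore raises the dimension.

For $k=1$ the successive dimensions for the first matrix are $1,2$. For $k=3$, with $\chi(r_1)=-1$, they are $1,0,1,2$. For $k=2$ the dimensions for the second matrix are $0,1,2$. In each case we conclude by Proposition~\ref{descent}.
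\end{proof}

\section{The small prime factors}\label{sec4}

From now on $H$ is large, and
\[
L=\log\log H,\qquad y_0=\exp(L^{10}),\qquad y_1=H^{1/100000}.
\]
Let $\rho(k)$ be the number of square roots of $-1$ modulo $k$. Call an odd squarefree integer $d>1$ \emph{regular} if
\begin{equation}\label{regular}
\Big|\sum_{2<p\le t}\leg{ed}p\log p\Big|\le t\exp(-L^3)\qquad(e=\pm1,\pm2,\quad y_0\le t\le H).
\end{equation}
The same bound holds for $d=1$ and $e\ne1$, by the prime number theorem modulo $8$. Whenever it holds, partial summation gives
\begin{equation}\label{recip}
\sum_{t<p\le t'}\frac1p\leg{ed}p\ll L\exp(-L^3)\qquad(y_0\le t<t'\le H).
\end{equation}
Let $\mathcal S$ be the set of suitable seeds for which $W\le H^{0.001}$ and every odd divisor $d>1$ of $W$ is regular.

\begin{thm}\label{seeds}
We have $\sum_{\sigma\in\mathcal S}\rho(c_0)/W\gg(\log H)^3$.
\end{thm}

We need two propositions and the following bilinear estimate~\cite[Lemma 2]{FI1}. If $\alpha_j,\beta_k$ have modulus at most $1$ and are supported on odd squarefree integers, then
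\begin{equation}\label{bilinear}
\sum_{j\le J}\sum_{k\le K}\alpha_j\beta_k\leg jk\ll JK\min(J,K)^{-1/6}(\log3JK)^{7/6}.
\end{equation}

\begin{prop}\label{irregular}
The sum of $4^{\omega(d)}/d$ over the odd squarefree $d\in(1,H]$ that are not regular is $o(1)$ as $H\to\infty$.
\end{prop}

\begin{proof}
First let $d\le\exp(L^4)$. On odd primes, $\leg{ed}{\cdot}$ agrees with a real primitive character of conductor $d$, $4d$ or $8d$. By~\cite[Chapters 14 and 20]{Dav} there is an absolute $\delta>0$ for which the sum in (\ref{regular}) is $O(t^\beta+t\exp(-\delta\sqrt{\log t}))$, where the first term occurs only if there is an exceptional zero $\beta$. By the Landau--Page theorem, $\beta>1-\delta/L^4$ for at most one of these characters. Since $\log t\ge L^{10}$, at most one such $d$ fails to be regular. Any fixed $d$ is regular for large $H$, so this one value contributes $o(1)$.

For larger $d$, consider the points $t_j=y_0(1+\exp(-2L^3))^j\le H$ with $j\geq0$. There are $O(\exp(2L^3)\log H)$ of them. If $d$ is not regular, then for some $e$ and $j$ the sum in (\ref{regular}) at $t=t_j$ has modulus greater than $\frac12t_j\exp(-L^3)$. For each $e$ and $j$ apply (\ref{bilinear}), with $\alpha_d$ the sign of this sum. For $\exp(L^4)\le J\le H$, we find that the number of non-regular $d\le J$ is
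\[
\ll J\exp(3L^3-L^4/6)(\log H)^4\ll J\exp(-L^4/7).
\]
Thus $\sum1/d\ll\exp(-L^4/7)\log H$ over the non-regular $d$ in $(\exp(L^4),H]$. Cauchy's inequality and the bound $\sum_{d\le H}16^{\omega(d)}/d\ll(\log H)^{16}$ complete the proof.
\end{proof}

\begin{prop}\label{random}
Let a finite set $V$ be partitioned into $V_1,V_2,V_3$. Let $U_i\subset V_i$, let $T$ be the complement of $U_1\cup U_2\cup U_3$, and suppose that
\[
|U_i|+|U_j|-|U_k|-|T|\ge\Delta\qquad\text{whenever }\{i,j,k\}=\{1,2,3\}.
\]
Call a pair of indices free if they lie in different parts and are not both in $T$. Let $M$ be an alternating matrix over $\F_2$ whose entries at the unordered free pairs are independent and uniform, the other entries being fixed.
\begin{itemize}
\item[(i)] The probability that some non-zero vector of $\ker M$ vanishes on $U_1$ is at most $5\cdot2^{-\Delta}$.
\item[(ii)] If $|V|$ is odd, then $\Prob(\dim\ker M=1)\ge\frac56-2^{-\Delta}$.
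\end{itemize}
\end{prop}

\begin{proof}
Suppose first that the support of $v$ contains indices $q_1,q_2$ from two different sets $U_i$. The vector $Mv$ is uniform on a coset of a subspace, whose annihilator consists of the $w$ with $w_pv_q=w_qv_p$ for all free pairs $\{p,q\}$. The pair $\{q_1,q_2\}$ is free, and every other index forms a free pair with $q_1$ or $q_2$. So the annihilator is $\{0,v\}$, and $\Prob(Mv=0)\le2^{1-|V|}$.

For any other $v\neq0$ there is a $k$ such that the support lies in $T\cup U_k$ and contains some $p\in V_k$. The entries $M_{qp}$ with $q\in U_i\cup U_j$ make the corresponding coordinates of $Mv$ independent and uniform. Hence $\Prob(Mv=0)\le2^{-|U_i|-|U_j|}$, and the expected number of kernel vectors of this second kind is at most $3\cdot2^{-\Delta}$.

The hypothesis implies $|U_1|\ge\Delta$. The expected number of kernel vectors of the first kind that vanish on $U_1$ is at most $2^{1-|U_1|}$, which proves (i). Also, the expected size of $\ker M$ is at most $1+2+3\cdot2^{-\Delta}$. When $|V|$ is odd this size is either $2$ or at least $8$, and (ii) follows.
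\end{proof}

\begin{proof}[Proof of Theorem~\ref{seeds}]
Choose a seed at random as follows. Start from $(1,8,1)$. Independently for each odd prime $p\le y_1$, multiply the first entry, the second entry, the third entry, or none of them by $p$, with probabilities proportional to $1/p$, $1/p$, $\rho(p)/p$, $1$. A seed that can arise in this way has probability
\[
\frac{8\rho(c_0)}{ZW},\qquad\text{where}\quad Z=\prod_{2<p\le y_1}\Big(1+\frac{2+\rho(p)}p\Big)\asymp(\log H)^3 .
\]
So it suffices to prove that $\Prob(\sigma\in\mathcal S)\gg1$.

For odd squarefree $d$ we have $\Prob(d\mid W)\le4^{\omega(d)}/d$. The mean of $\log W$ is thus at most $(4+o(1))\log y_1$, and Markov's inequality gives
\begin{equation}\label{size}
\Prob(W>H^{0.001})\le0.04+o(1).
\end{equation}
By Proposition~\ref{irregular}, with probability $1-o(1)$ every odd divisor of $W$ in $(1,H]$ is regular.

Let $T$ be the set of primes $p\le y_0$ dividing $W$. Divide the set $U$ of the other primes of $W$ into five classes: those of $m_0$ and those of $n_0$, each separated according to the residue modulo $4$, and those of $c_0$. The mean of $|T|$ is $O(\log L)$. The sizes of the first four classes have mean $(\frac12+o(1))L$, that of the fifth has mean $(1+o(1))L$, and the variances are $O(L)$. Hence the following hold with probability $1-o(1)$:
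\begin{itemize}
\item[(a)] $|T|\le L/100$, and every odd squarefree $d>1$ composed of primes of $T$ is regular;
\item[(b)] the five sizes are within $L/100$ of $L/2$, $L/2$, $L/2$, $L/2$, $L$.
\end{itemize}
Let $N,N'$ be the orders of $M=M(m_0,n_0,c_0)$ and $M'=M(n_0,m_0,c_0)$. Each of $(-1)^N$, $(-1)^{N'}$, $(-1)^{N+N'}$ has mean of the form $\pm\prod_p(1-2\pi_p)$, with $0\le\pi_p\le\frac12$ and $\sum\pi_p\to\infty$. These means tend to zero. So with probability $\frac14+o(1)$ we have (a), (b) and
\begin{itemize}
\item[(c)] $N$ is even and $N'$ is odd.
\end{itemize}

Condition on the choices made at the primes $p\le y_0$ and on the five sizes, subject to (a)--(c), and list each class in a random order. The primes of $U$ are then distributed as independent primes of $(y_0,y_1]$, each drawn from a prescribed class modulo $4$ with probability proportional to $1/q$, conditioned on being distinct. A coincidence has probability $O(L^2/y_0)$.

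Consider the $O(L^2)$ symbols $[p,q]$ with $q\in U$ and $p\in T\cup U$ that are defined, taking each unordered pair once. We claim that their joint distribution is within $o(1)$ of the uniform one in total variation, uniformly in the conditioning. By Fourier inversion it suffices to show that each non-empty product of the corresponding signs has mean $O(L\exp(-L^3))$, since there are only $2^{O(L^2)}$ products. For this purpose we may ignore the conditioning on distinctness.

If the product involves a pair $q,q'\in U$, fix all the other primes. A dyadic decomposition and (\ref{bilinear}) bound the mean over $q,q'$ by $O(y_0^{-1/6}(\log H)^4)$. Otherwise the product splits into independent factors, one for each $q\in U$. Some factor is $\leg{ed}q$, where $ed>1$ is a product of distinct primes of $T$. We detect the class of $q$ modulo $4$ by $\frac12\big(1\pm\leg{-1}q\big)$ and apply (\ref{recip}). This proves the claim.

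We may therefore treat these symbols as independent and uniform, at a cost of $o(1)$. Let $q$ be the first listed prime of $U$ that divides $n_0$ and is $3\bmod4$. Let $M^-$ be $M$ with the index $q$ removed. By (a) and (b), Proposition~\ref{random} applies to each of $M$, $M^-$, $M'$ with $\Delta=L/3$. By (c) and part (ii), both $M^-$ and $M'$ have one-dimensional kernel with probability at least $\frac23-o(1)$.

The index $q$ does not occur in $M'$, so its row in $M$ is independent of the pair $(M^-,M')$. This row is uniform on a subspace, so it is orthogonal to a given vector with probability at least $\frac12$. By (B) and part (i), the seed is suitable with conditional probability at least $\frac13-o(1)$. Together with (\ref{size}), this gives
\[
\Prob(\sigma\in\mathcal S)\ge\tfrac1{12}-0.04-o(1)>\tfrac1{25}.\qedhere
\]
\end{proof}

\section{The large prime factors}\label{sec5}

We now prove Theorem~\ref{selmer}. Implied constants may depend on $I$, and all estimates are uniform in $\sigma\in\mathcal S$. Fix $\alpha,\beta\in(0,1]$ and $\theta>1$ with $[\theta^{-2}\alpha/\beta,\,\theta^2\alpha/\beta]\subset I$, and put
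\[
D=H^{0.996},\qquad z=D^{1/4}.
\]
Given $\sigma\in\mathcal S$, let $t_1,t_2$ be the largest integral powers of $\theta$ with $m_0t_1\le\alpha H$ and $n_0t_2\le\beta H$. Let $\mathcal P$ and $\mathcal Q$ be the sets of primes $p\in(t_1/\theta,t_1]$ and $q\in(t_2/\theta,t_2]$ satisfying their respective conditions in (\ref{pq}). Then $m=m_0p$ and $n=n_0q$ are at most $H$, and $m/n\in I$.

The conditions on $p$ are detected by four real characters modulo $W$, and those on $q$ by eight. Apart from the principal character, each is either $\leg{-1}\cdot$ or $\leg{\pm\mu\kappa}\cdot$, where $(\mu,\nu,\kappa)$ is a non-zero vector in one of the two kernels. Since $\sigma$ is suitable,
\begin{equation}\label{ramified}
\text{each of these other characters is ramified at a prime dividing $m_0n_0$.}
\end{equation}
By (\ref{regular}) and the prime number theorem, $\sum_{p\in\mathcal P}\log p\asymp t_1$ and $\sum_{q\in\mathcal Q}\log q\asymp t_2$. Put $h(k)=\rho(k)/\phi(k)$ and
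\begin{equation}\label{mass}
X_\sigma=h(c_0)\sum_{p\in\mathcal P}\log p\sum_{q\in\mathcal Q}\log q\gg H^2\,\frac{\rho(c_0)}W .
\end{equation}
Let $\mathcal A$ be the set of $(p,q)\in\mathcal P\times\mathcal Q$ for which $c_0$ divides $c=m^2+n^2$, each pair having weight $\log p\log q$. For squarefree $d\le D$ prime to $W$, let $\mathcal A_d$ be the subset on which $d\mid c$. Write its total weight as $h(d)X_\sigma+R_\sigma(d)$, and let $R_\sigma$ be the sum of $|R_\sigma(d)|$ over these $d$.

\begin{prop}\label{level}
We have $\sum_{\sigma\in\mathcal S}R_\sigma\ll H^2$.
\end{prop}

\begin{proof}
Let $\mathcal T$ be the set of integral powers of $\theta$ in $[H^{0.998},H]$. It contains $t_i$ and $t_i/\theta$. Write $\vartheta(t,\psi)=\sum_{p\le t}\psi(p)\log p$, and put
\[
G(\ell)=\sum_{t\in\mathcal T}t^{-2}\sum_{\substack{\psi\bmod\ell\\ \psi\ne\psi_0}}|\vartheta(t,\psi)|^2 .
\]
For $\ell\le H^{0.997}$, orthogonality gives $G(\ell)\ll(\log H)^3$. The Barban--Davenport--Halberstam theorem~\cite[Chapter 29]{Dav} gives, for fixed $\varepsilon,A>0$,
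\[
\sum_{\ell\le t^{1-\varepsilon}}\frac1{\phi(\ell)}\sum_{\psi\neq\psi_0}|\vartheta(t,\psi)|^2\ll \frac{t^2}{(\log t)^{A}} .
\]
Hence $\sum_{\ell\le H^{0.997}}G(\ell)/\ell\ll(\log H)^{-A}$ for every $A$. With $\tau$ the divisor function, Cauchy's inequality now yields
\begin{equation}\label{BDH}
\sum_{\ell\le H^{0.997}}\frac{\tau(\ell)^4G(\ell)}\ell\le\Big(\sum_\ell\frac{\tau(\ell)^8G(\ell)}\ell\Big)^{1/2}\Big(\sum_\ell\frac{G(\ell)}\ell\Big)^{1/2}\ll1 .
\end{equation}

Put $k=c_0d$ and $\ell=Wd\le H^{0.997}$. Since $p,q>\ell$, the integers $m,n$ are prime to $k$. So $k\mid c$ means that $m/n$ is one of the $\rho(k)$ square roots of $-1$ modulo $k$. We detect this by characters. The principal character gives $h(d)X_\sigma$, and therefore
\[
|R_\sigma(d)|\le h(k)\sum_{\substack{\psi\bmod k\\ \psi\ne\psi_0}}\Big|\sum_{p\in\mathcal P}\psi(p)\log p\Big|\,\Big|\sum_{q\in\mathcal Q}\psi(q)\log q\Big| .
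\]
Expand the conditions defining $\mathcal P$ and $\mathcal Q$ in the real characters $\xi$ described above. As $k$ is prime to $m_0n_0$, (\ref{ramified}) shows that $\psi\xi$ is always a non-principal character modulo $\ell$. For fixed $\xi$ the map $\psi\mapsto\psi\xi$ is injective. By Cauchy's inequality,
\[
R_\sigma(d)\ll h(k)\,t_1t_2\,G(\ell)\ll H^2\tau(\ell)^2G(\ell)/\ell .
\]
Each $\ell$ comes from at most $4^{\omega(\ell)}\le\tau(\ell)^2$ pairs $(\sigma,d)$, so (\ref{BDH}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{selmer}]
We sift the values $c$ by the primes $r<z$ not dividing $W$. Write $S(\mathcal B)$ for the weight of the part of $\mathcal B\subset\mathcal A$ that survives. We have $0\le h(r)\le\frac12$ for odd primes $r$. Mertens' theorem modulo $4$ gives
\begin{equation}\label{dimension}
\prod_{\substack{u\le r<v\\ r\nmid W}}(1-h(r))^{-1}\le\frac{\log v}{\log u}\Big(1+\frac{C}{\log u}\Big)\qquad(2\le u<v)
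\end{equation}
with an absolute constant $C$. In particular,
\[
\Pi_\sigma:=\prod_{r<z,\ r\nmid W}(1-h(r))\gg1/\log H .
\]

We use the linear sieve~\cite[Chapters 11 and 12]{FI2}. Under (\ref{dimension}), with level $z^s$, it bounds the sifted weight above and below by the expected main term multiplied by $F(s)+o(1)$ and $f(s)-o(1)$ respectively, with an error at most the sum of the absolute remainders up to the level. Here $F(s)=2e^\gamma/s$ for $2\le s\le3$, and $f(4)=\frac12e^\gamma\log3$. The upper bound with $2e^\gamma/s$ remains valid for $0.04\le s<2$, on sifting only up to $z^{s/2}$ and using (\ref{dimension}). Thus
\begin{equation}\label{lower}
S(\mathcal A)\ge\tfrac12e^\gamma X_\sigma\Pi_\sigma(\log3-o(1))-R_\sigma .
\end{equation}
For a prime $r=D^t$ with $\frac14\le t\le0.99$, we take level $D/r$, so that $s=4(1-t)$, and obtain
\begin{equation}\label{upper}
S(\mathcal A_r)\le\tfrac12e^\gamma X_\sigma\Pi_\sigma\,h(r)\,\frac{1+o(1)}{1-t}+\sum_{d}|R_\sigma(rd)| .
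\end{equation}
The last sum is over squarefree $d\le D/r$ composed of sifting primes. As $r$ varies, the integers $rd$ are all distinct.

Our weights are those of Richert, modified so as to depend on the character $\chi$ of the seed. Put $\lambda(r)=1.05$ if $\chi(r)=1$, and $\lambda(r)=0.52$ if $\chi(r)=-1$. For a prime $r=D^t$ put
\[
w(r)=\begin{cases}\lambda(r)(1-t)&\text{if }\frac14\le t\le0.99,\\ 0&\text{otherwise.}\end{cases}
\]
For $r\geq z$ we have $\lambda(r)\rho(r)=(0.785+0.265\chi(r))\big(1+\leg{-1}r\big)$. The odd part of $\mu_1\nu_1$ exceeds $1$ and is regular. So (\ref{recip}) gives
\[
\sum_{z\le r\le D^{0.99}}\lambda(r)h(r)=0.785\log3.96+o(1)<1.081,
\]
whereas $\log3>1.098$. From (\ref{lower}) and (\ref{upper}) we deduce that
\[
S(\mathcal A)-\sum_rw(r)S(\mathcal A_r)\ge0.01X_\sigma\Pi_\sigma-3R_\sigma .
\]
By (\ref{mass}), Theorem~\ref{seeds} and Proposition~\ref{level}, the sum of the right side over $\sigma\in\mathcal S$ is $\gg H^2(\log H)^2$. A single pair $(p,q)$ contributes at most $(\log H)^2$ to the left side. Hence there are $\gg H^2$ triples $(\sigma,p,q)$ that survive the sieve and satisfy
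\begin{equation}\label{weight}
\sum_{r\mid c}w(r)<1 .
\end{equation}

Such a triple is determined by $(m,n)$. Indeed, $p$ and $q$ are the largest prime factors of $m$ and $n$. No prime of $m_0n_0$ divides $c$, so $c_0$ is the product of the distinct primes below $z$ that divide $c$.

Discard the pairs $(m,n)$ for which $c$ is divisible by the square of an integer $\ge z$. An integer $c\le2H^2$ has $H^{o(1)}$ representations as a sum of two squares, so at most $H^{2+o(1)}/z$ pairs are lost. For the remaining pairs $p\ne q$, so $m$ and $n$ are coprime. The primes $r_1,\dots,r_k$ dividing $c$ but not $c_0$ are at least $z$, and each divides $c$ exactly once. Also $k\ge1$, since otherwise $c$ would have a square factor at least $c/c_0>z^2$.

Write $r_j=D^{u_j}$. Then $\sum u_j\le\log(2H^2)/\log D\le2.01$, and
\[
w(r_j)\ge\lambda(r_j)\max(0,\,0.99-u_j).
\]
If $k\ge4$, the sum in (\ref{weight}) is at least $0.52(3.96-2.01)>1$. If $k=3$ and every $\chi(r_j)=1$, it is at least $1.05(2.97-2.01)>1$. Both cases are excluded, so Proposition~\ref{criterion} applies to every remaining pair. We obtain $\gg H^2$ distinct fractions $a=m/n\in I$ with $s(a)=1$ or $s(1/a)=1$.
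\end{proof}

\begin{rem}
For level exactly $H$, the values of $\lambda$ could be taken to be $1$ and $\frac12$, and the inequality required would be $\log3>\frac32\log2$, that is, $9>8$. To exclude all cases with $k=3$ by the same weights would require $\log3>\log4$. This is why the weights depend on $\chi$.
\end{rem}

Our constant $C_I$ is very small, and the proof does not say which axis carries the points. We also do not classify the $a$ for which $\mathcal D_a$ is infinite. In particular we obtain nothing for the square, since $E_1:Y^2=X^3-X$ has rank zero.

\begin{ques}
Does the set of $a\in\Q_+$ for which $\mathcal D_a$ is infinite have a density with respect to height? If so, is the density less than one?
\end{ques}

\section{Points in $\Q^3$ at rational distance from the vertices of a rectangle}\label{sec6}

Place $\mathcal R_a$ in the plane $z=0$ of $\R^3$. For $a=1$, Bremner and Ulas~\cite[Theorems 3.2 and 4.1]{BU} proved density on the plane $x=1/2$ and unirationality of the associated threefold. Like them, and like Berry~\cite{Be}, we use a family of genus one curves whose rational points are dense in their real points.

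\begin{thm}\label{space}
For every $a\in\Q_+$, the set of points of $\Q^3$ at rational distance from the four vertices of $\mathcal R_a$ is dense in $\R^3$.
\end{thm}

\begin{proof}
Let $(u,v,w)$ be a rational point of the sphere $u^2+v^2+w^2=1$ with $w\ne0$. Put
\begin{gather*}
x(T)=uT+\tfrac a2(1-u^2),\qquad y(T)=vT+\tfrac12(1-v^2),\\
f(T)=T^2-x(T)^2-y(T)^2,\qquad g(T)=(T-au-v)^2-2auv .
\end{gather*}
If $z^2=f(T)$, then the point $M=(x(T),y(T),z)$ satisfies
\begin{equation}\label{distances}
|MP_1|^2=T^2,\quad |MP_2|^2=(T-v)^2,\quad |MP_3|^2=(T-au)^2,\quad |MP_4|^2=g(T).
\end{equation}
So each rational point of the affine curve
\[
\mathcal C:\quad z^2=f(T),\qquad S^2=g(T)
\]
gives a point of the required kind. When $fg$ has four distinct roots, the smooth projective model of $\mathcal C$ has genus one. The leading coefficients of $f$ and $g$ are $w^2$ and $1$, so its four points at infinity are rational. The map $Z=zS$ sends them onto the two points $\infty_\pm$ at infinity of $\mathcal C':Z^2=f(T)g(T)$.

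We first show that $\infty_+-\infty_-$ has infinite order when $(u,v)$ lies outside a fixed algebraic curve. Write $f=(1-u^2-v^2)((T-T_0)^2-\delta)$ with $T_0,\delta\in\Q(u,v)$. Over $\C$, an affine change of $T$ and a scaling of $Z$ bring $\mathcal C'$ to the form
\begin{equation}\label{quartic}
Z^2=(T^2-1)((T-b)^2-e),
\end{equation}
where
\[
b^2=j_1:=\frac{(au+v-T_0)^2}\delta,\qquad e=j_2:=\frac{2auv}\delta .
\]
Every complex curve of genus one with two distinct marked points has a model (\ref{quartic}) with the marked points at infinity. So $\infty_+-\infty_-$ has infinite order for some $(b,e)$. Having order at most $12$ is a closed condition on the smooth members of the family. Hence the pairs $(b,e)$ for which the quartic has a repeated root, or the order is at most $12$, are zeros of a non-zero polynomial, which we may take to be a polynomial in $b^2$ and $e$.

It remains to check that $j_1$ and $j_2$ are algebraically independent. On the line $v=0$ we have $T_0=au/2$ and $4\delta=a^2+(1-u^2)^{-1}$, so that
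\[
j_1=\frac{a^2u^2(1-u^2)}{a^2(1-u^2)+1},\qquad j_2=0,\qquad \frac{\partial j_2}{\partial v}=\frac{2au}\delta .
\]
Thus the Jacobian of $(j_1,j_2)$ is not identically zero. By Mazur's theorem~\cite{Maz}, a rational torsion point has order at most $12$. There is therefore a non-zero polynomial $\Psi$ such that, when $\Psi(u,v)\ne0$, the quartic $fg$ has distinct roots and $\infty_+-\infty_-$ has infinite order. In that case a difference of two points at infinity on $\mathcal C$ also has infinite order.

For such $(u,v,w)$, the set $\mathcal C(\Q)$ is dense in all of $\mathcal C(\R)$. Indeed, any real $T$ with $f(T)\ge0$ lies in a half-line on which $f\ge0$, and $g\ge0$ there by (\ref{distances}). So every component of $\mathcal C(\R)$ contains a point at infinity, which is rational. The rational points are dense in the identity component, and hence in every component.

Now let $M_*=(x_*,y_*,z_*)\in\R^3$ with $z_*\ne0$. By the symmetries of the rectangle we may assume that $x_*\ge a/2$ and $y_*\ge1/2$. Put
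\[
T_*=|M_*P_1|,\qquad u_*=(T_*-|M_*P_3|)/a,\qquad v_*=T_*-|M_*P_2| .
\]
Then $u_*,v_*\ge0$. By Cauchy's inequality,
\[
|M_*P_3|\ge(M_*-P_3)\cdot M_*/T_*=T_*-ax_*/T_* ,
\]
so $u_*\le x_*/T_*$. In the same way $v_*\le y_*/T_*$. Since $z_*\ne0$, it follows that $u_*^2+v_*^2<1$.

Rational points are dense on the sphere, so we can choose a rational $(u,v,w)$ with $w\,\Psi(u,v)\ne0$ and with $(u,v)$ arbitrarily close to $(u_*,v_*)$. For the parameters $(u_*,v_*)$ we have $x(T_*)=x_*$, $y(T_*)=y_*$ and $f(T_*)=z_*^2>0$. By continuity, the curve $\mathcal C$ attached to $(u,v,w)$ has a real point with $T=T_*$ for which $M$ is arbitrarily close to $M_*$. Approximating this point by a point of $\mathcal C(\Q)$ completes the proof.
\end{proof}

\end{document}
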